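# Complete quantum read-out for cold atomic simulators in a time independent of the number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference images of one-dimensional superfluids show the phase, but not the density fluctuations conjugate to it. Imaging after free evolution recovers the second moments of both. For a phononic spectrum, however, it fails already at third order. We prove that a weak modulation of one global parameter, the interaction strength, removes this limitation in the Luttinger model. The modulation can rotate and squeeze every phonon mode by an individually prescribed amount, exactly, in a time that does not depend on the number of modes. For a box trap this time is optimal up to a factor $\sqrt{\log(1/\eta)}$, where $\eta$ is the modulation depth. A phase image thereby becomes a multi-mode homodyne measurement with arbitrary angles and gains, and such measurements determine arbitrary non-Gaussian states. For correlation functions of fixed order $2q$ of $N$ modes, the total evolution time falls from at least order $N^{q-1}$ to order $\log N$.

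---

A quantum simulator is only as useful as its read-out. In one-dimensional superfluids, matter-wave interferometry measures the relative phase and leaves the conjugate density fluctuations hidden. Gluza *et al.* [1] showed that free evolution after a quench moves this information into the phase, so that images at several hold times yield the covariance matrix of the phonons. Their method has since been used to measure mutual information in a quantum field [2]. It characterizes Gaussian states. The same platform, however, prepares strongly non-Gaussian states [3].

Better post-processing cannot close this gap. Homodyne tomography of $N$ modes needs $N$ independent angles, whereas free evolution offers a single hold time. Mouritzen and Mølmer [4] showed that one time parameter suffices for incommensurate frequencies, and determined which moments are lost otherwise. Phonons in a box are maximally commensurate, which is why they recur [5]. More recent schemes use interacting dynamics with ancillas [6], randomized free dynamics on lattices [7,8], or phase-space microscopy [9]. To our knowledge, none of them sets the measurement angles of the phonon modes independently.

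In this work, we show that one global control does so, in a time independent of $N$. The starting point is known. A time-dependent interaction strength poses a one-dimensional scattering problem, which has been realized experimentally [10] and inverted to recover the modulation from its spectrum [11]. In discrete form this is the correspondence between $SU(1,1)$ products and orthogonal polynomials on the unit circle [12,13], which also underlies continuous-variable quantum signal processing [14,15]. The correspondence alone gives no useful bound on the size of the modulation. Our contribution is a design that is exact on every mode and stays weak however many modes are addressed. Related controllability theorems for wave equations steer a single solution with a modulated potential, locally [16] or approximately [17]. Here the entire propagator of every mode is prescribed.

***The model considered.*** We take the Luttinger part of the Hamiltonian of Ref. [1] and multiply the interaction by a control $\gamma(t)$. With $\hbar=1$,

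$$
\hat H(t)=\int dz\Big[\frac{n(z)}{4m}(\partial_z\hat\varphi)^2+\gamma(t)\,g(z)\,\delta\hat\varrho^{\,2}\Big]
=\frac12\sum_{k\ge1}\omega_k\big(\phi_k^2+\gamma(t)\rho_k^2\big).\tag{1}
$$

Here $[\rho_k,\phi_{k'}]=i\delta_{kk'}$, and the decoupled zero mode is omitted. The density profile $n(z)$ is held fixed, as it is in a box trap. The only assumption on the spectrum is a gap,

$$
\omega_1\ge\Delta,\qquad \omega_{k+1}-\omega_k\ge\Delta .
$$

In a box, $\omega_k=k\Delta$, and $\pi/\Delta$ is the time sound takes to cross the cloud. An ideal phase image measures all $\phi_k$ jointly.

The Heisenberg equations are

$$
\dot\phi_k=-\omega_k\gamma(t)\rho_k,\qquad \dot\rho_k=\omega_k\phi_k .\tag{2}
$$

A schedule $\gamma$ on $[0,T]$ therefore acts on $(\phi_k,\rho_k)^{T}$ by a propagator $G_k\in SL(2,\mathbb R)$.

***Programmable quadrature tomography.*** The main result is that these propagators can be chosen at will.

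**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $N\le\infty$, $0<\eta\le\frac12$ and $r\ge0$. Let $G_1,G_2,\ldots$ be any $N$ matrices in $SL(2,\mathbb R)$ with $\|G_k\|\le e^r$. Then there is a schedule with $|\gamma(t)-1|\le\eta$ and duration*

$$
T\le C\,\frac{(1+r)\sqrt{\log(1/\eta)}}{\eta\,\Delta}\tag{3}
$$

*whose propagator on mode $k$ is exactly $G_k$, for all $N$ modes at once. For finite $N$ the schedule is piecewise constant, with steps of duration of order $1/\omega_N$.*

The proof is in the supplemental material. It rests on a gauge freedom. A mode can be rotated by squeezing it around a closed loop, and the rotation does not depend on the orientation of that loop. We construct a family of schedules, labelled by one orientation per mode, all of which produce exactly the same rotations. For random orientations the contributions of different modes to $\gamma(t)$ add incoherently. We prove that their fully non-linear sum stays small uniformly in $N$.

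***Reconstruction of non-Gaussian states.*** Choose each $G_k$ to be a rotation. The image then returns joint outcomes $x_k$ of the quadratures

$$
X_k(\theta_k)=\phi_k\cos\theta_k-\rho_k\sin\theta_k=\frac{a_ke^{-i\theta_k}+a_k^\dagger e^{i\theta_k}}{\sqrt2},\qquad a_k=\frac{\phi_k-i\rho_k}{\sqrt2},
$$

at angles of our choice. The mean of $\exp(i\sum_kt_kx_k)$ is the Weyl characteristic function at an arbitrary point of phase space. These data therefore determine the full state, with no assumption of Gaussianity. The standard homodyne moment estimators [18] also become available.

**Corollary 2.** *Suppose $\langle X_k(\theta)^{2n}\rangle\le\kappa^{2n}$ for all $k\le N$ and all $\theta$. Then all symmetrically ordered moments of order $n$ can be estimated to accuracy $\varepsilon$, with failure probability $p$, from*

$$
O\big(2^n\kappa^{2n}\varepsilon^{-2}\log[(2N)^n/p]\big)
$$

*phase images. Each image follows a schedule of duration (3) with $r=0$.*

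*Proof.* Draw independent uniform angles for every shot. Consider the moment $\prod_k\{a_k^{\mu_k}a_k^{\dagger\nu_k}\}_{\rm sym}$, and put $m_k=\mu_k+\nu_k$, so that $\sum_k m_k=n$. Expanding $X_k(\theta_k)^{m_k}$ in harmonics of $\theta_k$ shows that

$$
Y=\prod_k2^{m_k/2}\binom{m_k}{\mu_k}^{-1}e^{i(\mu_k-\nu_k)\theta_k}\,x_k^{m_k}
$$

is an unbiased estimator. Hölder's inequality gives $\mathbb E|Y|^2\le2^n\kappa^{2n}$. Apply the median of means and a union bound over at most $(2N)^n$ moments. ∎

Theorem 1 also addresses the finite imaging resolution that hid the higher modes in Ref. [1]. Suppose the camera attenuates mode $k$ by a known non-zero factor and adds noise. Choosing $G_k$ to be a rotation followed by a squeezer amplifies $X_k(\theta_k)$ before detection. Each mode can have its own gain, and the time needed grows only with the logarithm of the largest gain.

***Comparison with free evolution.*** For $\omega_k=k\Delta$, consider the two-mode Fock superpositions $(|2,0\rangle\pm i|0,1\rangle)/\sqrt2$. They are orthogonal, and they differ in the third moment $\langle a_1^{\dagger2}a_2\rangle$. Both are stationary, and their wave functions in the phase representation are complex conjugates. Their images therefore have identical statistics at every hold time. This is an instance of the obstruction found in Ref. [4]. Making the spectrum incommensurate does not remove it at a reasonable cost.

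**Proposition 3.** *For any spectrum and $1\le q<N$, there are two orthogonal states with at most one phonon per mode that differ by one, in modulus, in a moment of order at most $2q$ and have the following property. Any protocol that distinguishes them with probability $2/3$, using phase images after free evolution at adaptively chosen times, needs a total hold time of at least*

$$
\frac{1}{3q\,\omega_N}\Big[\binom Nq-1\Big].
$$

*Proof.* For each $q$-element set $S$ of modes, let $|S\rangle$ have one phonon in each mode of $S$. The excitation energies lie in $(0,q\omega_N]$. Hence two of them, for $S\ne S'$, differ by some $\epsilon\le q\omega_N/[\binom Nq-1]$. In the states $(|S\rangle\pm i|S'\rangle)/\sqrt2$, the operator $\prod_{k\in S\setminus S'}a_k^\dagger\prod_{k\in S'\setminus S}a_k$ has mean $\pm i/2$.

The wave functions $\Psi_S,\Psi_{S'}$ are real. At time $t$ the outcome densities are therefore $\frac12(\Psi_S^2+\Psi_{S'}^2)\pm\sin(\epsilon t)\Psi_S\Psi_{S'}$, and their total variation distance is at most $\epsilon t$. Coupling the two experiments shot by shot bounds the distance between the full records by $\epsilon$ times the total hold time. Success probability $2/3$ requires a distance of at least $1/3$. ∎

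Fix $q$ and $\eta$, and let $\omega_N=O(N\Delta)$. With free evolution, estimating all moments up to order $2q$ to accuracy $1/4$ takes a total time $\Omega(N^{q-1}/\Delta)$, whatever the post-processing. For the same states, Corollary 2 needs only $O(\log N/\Delta)$.

***Speed limit.*** The duration (3) is essentially the best possible.

**Proposition 4.** *Let $\omega_k=k\Delta$. Any schedule with $|\gamma-1|\le\eta$ that realizes $G_1=\mathrm{diag}(e^r,e^{-r})$ and $G_2=-\mathbb 1$ has $T\ge\max(\pi/4,\,2r)/(\eta\Delta)$.*

*Proof.* Write the classical solution of (2) starting at $(1,0)$ in polar coordinates $(R_k,\Theta_k)$. Then $|\dot\Theta_k-\omega_k|\le\eta\omega_k$ and $|\dot R_k/R_k|\le\eta\omega_k/2$. At time $T$ we need $\Theta_1\in2\pi\mathbb Z$ and $\Theta_2\in\pi+2\pi\mathbb Z$. Hence $\pi\le|\Theta_2-2\Theta_1|\le4\eta\Delta T$. Also $r=\log R_1\le\eta\Delta T/2$. ∎

***Discussion and outlook.*** Within model (1), a phase camera and a weak global modulation are as powerful as an adjustable homodyne detector on every mode. This extends the read-out of Ref. [1] from second moments to the full state. At fixed modulation depth, the optimal worst-case duration in a box is $\Theta((1+r)/\Delta)$, for any $N\ge2$ including $N=\infty$.

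The results are theoretical, and their scope is that of Eq. (1). The quantum pressure term of Ref. [1] and interactions between phonons are neglected, so an application must stay in the harmonic, phononic regime. The spectrum and the control are assumed to be known exactly. The constant $C$ has been neither evaluated nor optimized, so we make no claim about present coherence times. Reconstructing a generic many-mode density matrix still needs a number of samples exponential in $N$, as it does with any detector. It remains open whether the factor $\sqrt{\log(1/\eta)}$ can be removed, and whether Theorem 1 extends to the full Bogoliubov dispersion.

---

## Supplemental material

The proof of Theorem 1 has four parts. Section A turns a polynomial into a schedule. Section B constructs a family of polynomials with a prescribed action on every mode. Section C shows that a random member of the family gives a weak modulation. Section D assembles the pieces.

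Throughout, $z=e^{i\vartheta}$ with $|\vartheta|\le\pi$, and $\int$ means $\int d\vartheta/2\pi$. The symbols $C$ and $c$ denote positive absolute constants. Until the last step, $N$ is finite.

### A. From polynomials to schedules

We use textbook facts on orthogonal polynomials on the unit circle [12]. For an even probability density $w$, the orthonormal polynomials $p_n$ have real coefficients. With $p_n^*(z)=z^np_n(1/z)$, they obey the Szegő recursion

$$
\begin{pmatrix}p_{n+1}\\p_{n+1}^*\end{pmatrix}=M_n\begin{pmatrix}p_n\\p_n^*\end{pmatrix},\qquad
M_n=\frac1{\sqrt{1-\alpha_n^2}}\begin{pmatrix}z&-\alpha_n\\-\alpha_nz&1\end{pmatrix},\qquad \alpha_n\in(-1,1).
$$

Negating the Schur function of $w$ negates every $\alpha_n$. If $w=|P|^{-2}$, where $P$ has degree at most $D$, no zeros in the closed disc and $P(0)>0$, then $p_D^*=P$ (Bernstein–Szegő).

Let $B$ be a real polynomial of degree at most $D$ with $B(0)=B(1)=0$. By the Fejér–Riesz theorem there is a unique real polynomial $A$ of degree at most $D$, with no zeros in the closed disc and $A(0)>0$, such that $|A|^2=1+|B|^2$ on the circle. Put

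$$
w=|A-B|^{-2},\qquad F_n=2\log p_n(1).
$$

**Lemma A.** *We have $F_0=F_D=0$, and replacing $B$ by $-B$ negates every $F_n$. Fix $\tau>0$. For $n=0,\dots,D-1$, hold $\sqrt\gamma=e^{F_n}$ for a time $\tau e^{-F_n}$. This schedule maps*

$$
a_k\mapsto z_k^{-D/2}\big[A(z_k)a_k+B(z_k)a_k^\dagger\big],\qquad z_k=e^{2i\omega_k\tau}.\tag{A1}
$$

*Proof.* By Rouché's theorem, $A\pm B$ have no zeros in the closed disc. Since $w=\mathrm{Re}\,\frac{A+B}{A-B}$ and $B(0)=0$, $w$ is an even probability density with Schur function $B/(zA)$. Thus $B\to-B$ negates the $\alpha_n$. At $z=1$ the recursion gives

$$
e^{F_{n+1}-F_n}=\frac{1-\alpha_n}{1+\alpha_n},\qquad F_0=0,
$$

so it negates the $F_n$ as well.

We have $p_D^*=A-B$, and the corresponding polynomial for $-B$ is $A+B$. Conjugating $M_n$ by $\mathrm{diag}(1,-1)$ negates $\alpha_n$. The second row of $M_{D-1}\cdots M_0$ is therefore $(-B,A)$. Moreover $A(1)=1$, because $|A(1)|=1$ and $A>0$ on $[0,1]$. Hence $F_D=0$.

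At the level $Z=\sqrt\gamma$, define $a=(Z^{-1/2}\phi-iZ^{1/2}\rho)/\sqrt2$. By (2), a hold of duration $\tau/Z$ multiplies $a$ by $e^{-i\omega\tau}$. Passing to the level $Z(1-\alpha)/(1+\alpha)$ replaces $a$ by $(a+\alpha a^\dagger)/\sqrt{1-\alpha^2}$. So step $n$ multiplies the column $(a^\dagger,-a)^T$ by $z^{-1/2}M_n$. The first and final levels equal one, and (A1) follows. ∎

We call such a schedule a *stage*.

### B. Prescribing the action on every mode

Set $\tau=\pi/(4\omega_N)$, $h=2\Delta\tau$ and $\vartheta_k=2\omega_k\tau\in[h,\pi/2]$. Add fictitious modes until the consecutive gaps in $\{0,\vartheta_1,\vartheta_2,\dots,\pi\}$ all lie in $[h,2h]$, and renumber. The *nodes* $\vartheta_{\pm k}=\pm\vartheta_k$ then have consecutive gaps in $[h,4h]$ around the circle. Let $I_j$ be the cell of points nearest to node $j$. Let $|i-j|$ be the cyclic distance between node labels.

For a large constant $\Lambda$, choose an integer $d$ with $\Lambda\le dh\le2\Lambda$, and put $D=4d$. Define

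$$
\beta(\vartheta)=\frac{\sin^2(d\vartheta/2)}{d^2\sin^2(\vartheta/2)},\qquad\beta_\pm(\vartheta)=\beta(\vartheta\mp2\pi/d).
$$

These are trigonometric polynomials of degree $d-1$, with $\beta(0)=1$, $\beta_\pm(0)=0$ and

$$
|\beta|+|\beta'|/d\le C(1+d|\vartheta|)^{-2}.\tag{B1}
$$

For phases $\psi_k$ and parameters $v_k=(x_k,y_k,u_k)\in\mathbb R^2\times\mathbb C$, set

$$
f_k(\vartheta)=e^{i\psi_k}(x_k\beta_++y_k\beta_-+u_k\beta)(\vartheta-\vartheta_k),\qquad f_{-k}(\vartheta)=\overline{f_k(-\vartheta)},
$$

$$
f=(1-\beta)\sum_{j}f_j,\qquad B=\delta\,z^{2d}f .
$$

Then $B$ is a real polynomial of degree at most $D$ with $B(0)=B(1)=0$.

**Lemma B.** *There are absolute constants $\Lambda,\delta_0,\sigma_0>0$ with the following property. For $0<\delta\le\delta_0$ and any complex numbers $\sigma_k$ with $|\sigma_k|\le\sigma_0$, there is a smooth choice $v=v(\psi)$ such that:*

1. *$B(z_k)=\delta z_k^{D/2}e^{i\psi_k}\sigma_k$, and $\arg A(z_k)$ depends on neither $\psi$ nor $\sigma$.*
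2. *$|B|\le C\delta$ on the circle, and adding $\pi$ to all $\psi_k$ negates $B$.*
3. *Along any path in $\psi$, $\|\dot B\|_2\le C\delta D^{-1/2}|\dot\psi|$, where $|\cdot|$ is the Euclidean norm.*

*Proof.* Constants in this proof do not depend on $\Lambda$.

*The equations.* Put $L=\delta^{-2}\log(1+\delta^2|f|^2)$, an even function. Since $\log A$ is analytic in the disc and real at zero,

$$
\arg A(z_k)=\frac{\delta^2}2\,\mathrm{PV}\!\!\int L(\vartheta)\cot\frac{\vartheta_k-\vartheta}2 .\tag{B2}
$$

The slow decay of this kernel would cost a factor $\log N$. We avoid this by fixing the mass of $L$ in every cell. Let $Q_k=\cot\frac{\vartheta_k-\vartheta}2$ on $I_k$. On $I_j$ with $j\ne k$, let

$$
Q_k=\cot\frac{\vartheta_k-\vartheta}2-\cot\frac{\vartheta_k-\vartheta_j}2 .
$$

For all $k\ge1$ we shall solve

$$
\Phi_k(v,\psi):=\Big(e^{-i\psi_k}f(\vartheta_k),\ \ d\!\int_{I_k}\!L,\ \ \mathrm{PV}\!\!\int LQ_k\Big)=(\sigma_k,m,0).\tag{B3}
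$$

Here $m=d\int(\beta_++\beta_-)^2$. By (B2), any solution has

$$
\arg A(z_k)=\frac{\delta^2m}{2d}\sum_{j\ne k}\cot\frac{\vartheta_k-\vartheta_j}2 ,
$$

which gives property 1.

*An isolated node.* With $b=x\beta_++y\beta_-+u\beta$, define

$$
\Gamma(x,y,u)=\Big(u,\ \ d\!\int|b|^2,\ \ -\mathrm{PV}\!\!\int|b|^2\cot\frac\vartheta2\Big).
$$

By (B1), this is a quadratic map with coefficients bounded uniformly in $d$. At $v_*=(1,1,0)$ we have $\Gamma(v_*)=(0,m,0)$. The Jacobian $\Gamma'(v_*)$ is block triangular. Its diagonal blocks are the identity in $u$ and

$$
\begin{pmatrix}\mu&\mu\\-2\nu&2\nu\end{pmatrix},\qquad
\mu=2d\!\int\beta_+(\beta_++\beta_-),\qquad
\nu=\int_0^\pi(\beta_+^2-\beta_-^2)\cot\frac\vartheta2\,\frac{d\vartheta}{2\pi}.
$$

We have $\mu\ge2d\int\beta^2\ge c$. On $(0,\pi)$ we have $\beta_+\ge\beta_-$, since the numerators agree and the denominator of $\beta_+$ is smaller. On $[\pi/d,3\pi/d]$ we have $\beta_+\ge4/\pi^2$, $\beta_-\le1/9$ and $\cot(\vartheta/2)\ge cd$. So $\nu\ge c$, and $\|\Gamma'(v_*)^{-1}\|\le C$.

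*Coupling between nodes.* On $I_j$, write $t=d\cdot\mathrm{dist}(\vartheta,\vartheta_j)\le4\Lambda$, and define

$$
[g]_j=\sup_{I_j}\,(1+t)\big(|g|+|g'|/d\big).
$$

A point of $I_j$ is at least $h|i-j|/2$ away from node $i$, and every node is at least $h$ away from $0$. Hence (B1) gives, for each of the three bumps $b$ attached to node $i$,

$$
[b]_i\le C,\qquad\big[(1-\beta)b-\mathbf 1_{i=j}\,b\big]_j\le\frac C{\Lambda(1+|i-j|)^2}.\tag{B4}
$$

Suppose all $|v_i-v_*|\le1$. Then $[f]_j\le C$ and $[f-f_j]_j\le C/\Lambda$. The derivatives of $f$ with respect to $v_i$ and $\psi_i$ are combinations of the bumps at nodes $\pm i$, so (B4) controls them too.

Three replacements turn $\Phi_k$ into $\Gamma(v_k)$.

(a) Drop the cells $j\ne k$ from the last integral in (B3). On $I_j$ we have $L\le C(1+t)^{-2}$ and

$$
|Q_k|=\frac{|\sin\frac{\vartheta-\vartheta_j}2|}{|\sin\frac{\vartheta_k-\vartheta}2\,\sin\frac{\vartheta_k-\vartheta_j}2|}\le\frac{Cd}{\Lambda|j-k|^2}.
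$$

So cell $j$ contributes at most $C/(\Lambda|j-k|^2)$.

(b) On $I_k$, replace $L$ by $|f|^2$, and then $f$ by $f_k$. The functionals $g\mapsto d\int_{I_k}g$ and $g\mapsto\mathrm{PV}\int_{I_k}gQ_k$ are bounded by $C\sup_{I_k}(1+t)^2(|g|+|g'|/d)$. For the principal value, use the derivative on $t\le1$ and $|Q_k|\le Cd$ elsewhere. For a product $g=g_1\bar g_2$, this supremum is at most $[g_1]_k[g_2]_k$. The two replacements therefore cost $C\delta^2$ and $C/\Lambda$. The first component of $\Phi_k$ becomes $u_k$.

(c) Extend the integrals of $|f_k|^2$ from $I_k$ to the circle. By (B1) this costs $C/\Lambda$.

The same estimates apply after differentiating once in a parameter, using (B4) for the differentiated factor. The kernel $(1+|i-j|)^{-2}$ reproduces itself under convolution, up to a constant. We obtain

$$
\Phi_k=\Gamma(v_k)+\mathcal R_k,\qquad|\mathcal R_k|\le C\epsilon_0,\qquad
\Big\|\frac{\partial\mathcal R_k}{\partial(v_i,\psi_i)}\Big\|\le\frac{C\epsilon_0}{(1+|i-k|)^2},\tag{B5}
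$$

where $\epsilon_0=\delta^2+1/\Lambda$.

*Solution.* On the set $\max_k|v_k-v_*|\le\varrho$, consider the map

$$
v_k\mapsto v_k-\Gamma'(v_*)^{-1}\big[\Phi_k(v,\psi)-(\sigma_k,m,0)\big].
$$

By (B5), its derivative has block row and column sums at most $C(\varrho+\epsilon_0)$. It moves the centre of the set by at most $C(\sigma_0+\epsilon_0)$. Fix $\varrho$ small, and then take $\sigma_0$, $\delta_0$ and $1/\Lambda$ small compared with $\varrho$. The map is then a $\frac12$-contraction of the set into itself.

Its unique fixed point solves (B3), and is smooth in $\psi$ by the implicit function theorem. Adding $\pi$ to all phases negates $f$ and leaves $\Phi$ unchanged. By uniqueness it leaves $v$ unchanged, which together with $[f]_j\le C$ gives property 2.

Finally, the row and column bounds imply Euclidean operator bounds by Schur's test. Differentiating the fixed-point equation therefore gives $|\dot v|\le C|\dot\psi|$. By (B4),

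$$
\|\dot f\|_2^2\le\frac Cd\sum_j[\dot f]_j^2\le\frac Cd\,|\dot\psi|^2 .
$$

This is property 3. ∎

### C. Random phases keep the modulation weak

Randomizing phases to reduce a peak amplitude is classical for linear Fourier sums [19]. Here the map from $B$ to $F_n$ is non-linear. We control it with the perturbative Toeplitz method used for Steklov's problem [20], in a weighted norm adapted to the point $z=1$. Unlike in Ref. [21], the randomness lies in the weight and not in the coefficients $\alpha_n$.

**Lemma C.** *Decrease $\delta_0$ if necessary. For independent uniform phases $\psi_k$ and all $s\ge0$,*

$$
\Pr\Big[\max_{0\le n\le D}|F_n|>C\delta(1+s)\Big]\le e^{-s^2}.
$$

*Proof.* Let $P_n$ be the Fourier projection onto the span of $1,\dots,z^{n-1}$. Put $E_n=1+z+\dots+z^{n-1}$ and $\Omega(\vartheta)=\min(D,1/|\vartheta|)$.

We have $|w-1|\le C|B|\le C\delta$. Since $B(1)=0$, Bernstein's inequality shows that $\chi=(w-1)/(z-1)$ satisfies $|\chi|\le C\Omega$. The conjugate function is bounded on $L^2$, so $\|\dot A\|_2\le C\|\dot B\|_2$. Hence

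$$
\|\dot w\|_2\le C\delta D^{-1/2}|\dot\psi|.\tag{C1}
$$

*Variation of $F_n$.* Define the polynomials

$$
K_n=\sum_{j<n}p_j(1)p_j,\qquad s_n=\frac{p_n+p_n^*}{2p_n(1)},\qquad U_n=\frac{s_n-1}{z-1}.
$$

Differentiating the orthonormality relations gives

$$
\dot p_n=-\sum_{j<n}p_j\int\dot w\,p_n\bar p_j-\frac12\,p_n\int\dot w\,|p_n|^2 .
$$

Thus $\dot F_n=-\int\dot wJ_n$, where $J_n=2\,\mathrm{Re}(p_n\bar K_n)/p_n(1)+|p_n|^2$. The Christoffel–Darboux formula reads $(1-z)K_n=p_n(1)(p_n^*-p_n)$. Using it together with $\mathrm{Re}\,(1-\bar z)^{-1}=\frac12$ and $|p_n|=|p_n^*|$, we find

$$
J_n=2\,\mathrm{Re}\big[\bar K_n+(z-1)U_n\bar K_n\big]+\mathrm{Re}\big(p_n\overline{p_n^*}\big).\tag{C2}
$$

*Two linear equations.* Both $K_n$ and $U_n$ have degree less than $n$. We claim that for $n\le D$,

$$
P_n(wK_n)=P_nE_D,\qquad P_n(wU_n)=P_n\big(\tfrac12E_D-\chi\big).\tag{C3}
$$

The first equation is the reproducing property of $K_n$. For the second, write

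$$
wU_n=W+\tfrac12E_n-\chi,\qquad W=\frac{ws_n-(1+z^n)/2}{z-1}.
$$

The function $W$ is smooth. Since $s_n$ is $w$-orthogonal to $z,\dots,z^{n-1}$, the Fourier coefficients $\hat W(0),\dots,\hat W(n-1)$ are all equal. Since $w$ is even and $s_n$ is self-reciprocal, $W(1/z)=-z^{1-n}W(z)$, so $\hat W(j)=-\hat W(n-1-j)$. Hence $P_nW=0$, which proves (C3).

Each of the two sequences thus solves $P_n(wX_n)=P_ng$, with a function $g$ that is independent of $n$ and satisfies $|g|\le C\Omega$.

*Weighted bounds.* The Riesz projection $P_+$ is bounded on $L^q(|\vartheta|^a d\vartheta)$ whenever $1<q<\infty$ and $-1<a<q-1$ [22]. The projections $P_n=P_+-z^nP_+z^{-n}$ are therefore uniformly bounded on $L^{4/3}$, $L^2$, $L^4$ and $L^6(\vartheta^4d\vartheta)$.

Write the equation as $X_n=P_ng-P_n[(w-1)X_n]$. For small $\delta_0$, this gives $\|X_n\|\le C\|g\|$ in each of the four spaces. Integrating the powers of $\Omega$ yields

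$$
\|X_n\|_{4/3}\le CD^{1/4},\qquad\|X_n\|_2\le CD^{1/2},\qquad\int|X_n|^6\vartheta^4\le CD.\tag{C4}
$$

Likewise $P_{n+1}(wp_n^*)$ is a constant of modulus at most one, so $\|p_n\|_4=\|p_n^*\|_4\le C$.

*Increments.* Let $0\le m<n\le D$, $\ell=n-m$ and $Y=X_n-X_m$, where $X_0=0$. Then $P_n(wY)=(P_n-P_m)(g-wX_m)$. The right-hand side has at most $\ell$ non-zero Fourier coefficients. By the Hölder and Hausdorff–Young inequalities,

$$
\|Y\|_2\le C\ell^{1/4}\|g-wX_m\|_{4/3}\le CD^{1/2}(\ell/D)^{1/4}.
$$

The Cauchy–Schwarz inequality and (C4) then give

$$
\int|Y|^4\vartheta^2\le\|Y\|_2\Big(\int|Y|^6\vartheta^4\Big)^{1/2}\le CD\,(\ell/D)^{1/4}.
$$

Taking $m=0$ shows in particular that $\int|X_n|^4\vartheta^2\le CD$.

Now insert these bounds in (C2). For the product term, use

$$
\|(z-1)g_1g_2\|_2\le\Big(\int|g_1|^4\vartheta^2\Big)^{1/4}\Big(\int|g_2|^4\vartheta^2\Big)^{1/4}.
$$

The last term of (C2) has $L^2$ norm at most $C$. The result is

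$$
\|J_n-J_m\|_2\le CD^{1/2}(\ell/D)^{1/16}.
$$

Combined with (C1), this shows that $F_n-F_m$ is a Lipschitz function of $\psi$ with constant $C\delta(\ell/D)^{1/16}$. The factors of $D^{1/2}$ have cancelled.

*Concentration.* Adding $\pi$ to all phases preserves their distribution and, by Lemmas A and B, negates $F_n$. Hence $\mathbb EF_n=0$.

A uniform phase is a Lipschitz function of a standard Gaussian variable. Gaussian concentration [23] therefore applies: a function of $\psi$ with Lipschitz constant $l$ exceeds its mean by $s$ with probability at most $e^{-cs^2/l^2}$.

Every interval $[0,n]$ is a union of dyadic intervals, with at most one of each length $2^j$. There are at most $D/2^j$ dyadic intervals of that length in $[0,D]$. The maximal inequality for sub-Gaussian variables gives

$$
\mathbb E\max_n|F_n|\le C\delta\sum_{2^j\le D}(2^j/D)^{1/16}\sqrt{\log(2D/2^j)}\le C\delta .
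$$

The maximum is itself $C\delta$-Lipschitz in $\psi$. A second application of concentration proves the lemma. ∎

### D. Assembling the schedule

Write rotations and squeezers as matrices acting on $(a,a^\dagger)^T$:

$$
R(\theta):a\mapsto e^{-i\theta}a,\qquad S(\zeta):a\mapsto\cosh|\zeta|\,a+\frac\zeta{|\zeta|}\sinh|\zeta|\,a^\dagger .
$$

They satisfy $R(\theta)S(\zeta)R(-\theta)=S(e^{-2i\theta}\zeta)$. By Lemmas A and B, one stage realizes

$$
R(\lambda_k)\,S(e^{i\psi_k}\zeta_k)
$$

on mode $k$, for arbitrary $|\zeta_k|\le c_0\delta$, where $c_0=\sigma_0/2$. The angles $\lambda_k$ depend on neither $\zeta$ nor $\psi$.

**Blocks.** Concatenate $M$ stages with the same phases $\psi$. In stage $l$, use $\zeta_k=e^{-2i(l-1)\lambda_k}\xi_k^{(l)}$, where the $|\xi_k^{(l)}|\le c_0\delta$ are fixed independently of $\psi$. The propagator of this *block* is

$$
R(M\lambda_k-\psi_k/2)\;S(\xi_k^{(M)})\cdots S(\xi_k^{(1)})\;R(\psi_k/2).\tag{D1}
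$$

We shall use a fixed $M=O(1/\delta)$. By Lemma C and a union bound, with probability at least $\frac12$ all $M$ stages satisfy

$$
\max_n|F_n|\le C\delta\big(1+\sqrt{\log 2M}\big).
$$

Take $\delta=c_1\eta/\sqrt{\log(1/\eta)}$ with a sufficiently small absolute constant $c_1$. The right-hand side is then at most $\eta/4$, so $|\gamma-1|\le\eta$. Fix such a $\psi$ for each block.

Every step lasts between $\tau/2$ and $2\tau$. A stage thus lasts at most $2D\tau\le8\Lambda/\Delta$, and a block lasts

$$
O\Big(\frac1{\delta\Delta}\Big)=O\Big(\frac{\sqrt{\log(1/\eta)}}{\eta\Delta}\Big).
$$

**Rotations.** For $|\zeta_1|=|\zeta_2|=1$, take the polar decomposition $S(\zeta_1)S(\zeta_2)=S(\zeta_3)R(\varpi)$, in which $|\zeta_3|\le2$. The upper left entry of the product is $\cosh^21+\zeta_1\bar\zeta_2\sinh^21$. As $\zeta_1\bar\zeta_2$ runs over the unit circle, $\varpi$ therefore covers an interval $[-\varpi_0,\varpi_0]$ with $\varpi_0>0$.

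Hence every rotation is a product of $3\lceil\pi/\varpi_0\rceil$ squeezers of strength at most $2$. Each of these splits into $\lceil2/(c_0\delta)\rceil$ coaxial squeezers of strength at most $c_0\delta$. Let $M$ be the product of these two integers.

For target angles $\theta_k$, we can now choose the $\xi_k^{(l)}$ so that the middle product in (D1) equals $R(\theta_k-M\lambda_k)$. The phases $\psi_k$ cancel, and the block realizes exactly $R(\theta_k)$ on every mode.

**General targets.** For $0\le r_k\le1$, the middle product in (D1) can also be made equal to $S(r_k)$. The block then realizes $S(r_k)$ between two known rotations. One rotation block before it and one after it turn these into any desired rotations. By the singular value decomposition, three blocks therefore realize arbitrary $G_k$ with $\|G_k\|\le e$.

A matrix in $SL(2,\mathbb R)$ of norm at most $e^r$ is a product of $\max(1,\lceil r\rceil)$ such matrices. This proves Theorem 1 for finite $N$.

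**Infinitely many modes.** Let $\gamma_N$ realize the first $N$ targets in time $T_N$, and set $\gamma_N=1$ afterwards. The bounds on $T_N$ and on $|\gamma_N-1|$ do not depend on $N$. Along a subsequence, $T_N\to T$, and $\gamma_N$ converges weak-$*$ in $L^\infty$ to a measurable $\gamma$ with $|\gamma-1|\le\eta$.

For fixed $k$, the solutions of (2) are uniformly bounded and equicontinuous. Since (2) is linear in $\gamma$, every uniform limit of them solves its integral form with the control $\gamma$. That solution is unique, so the propagator of $\gamma$ at time $T$ is $G_k$, for every $k$. This completes the proof of Theorem 1. ∎
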